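# A short proof of the complexity classification of capacity modification in school choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Csáji classified the complexity of changing school capacities as little as possible so that some stable matching is perfect, Pareto-efficient or popular. We give a short proof of this classification, including its bounded-list, parameterized and approximation statements. Two reductions replace the original eight, and the algorithms follow from basic properties of deferred acceptance. We also show that one statement needs a qualification. The min–max problem for popularity is polynomial when capacities stay positive, but NP-complete when schools may be closed.

## 1. The classification

### Definitions

An instance has students $U$, schools $W$, mutually acceptable pairs $E$, and integer capacities $q\ge1$. Every agent strictly ranks a nonempty list of acceptable partners. Being unmatched, written $\bot$, is a student's worst outcome.

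Let $\mu$ be a matching, that is, an assignment of some students to acceptable schools. Write $\mu(w)$ for the set of students at $w$ and $|\mu|$ for the number of matched students. Write $\mu\succeq\sigma$ if every student weakly prefers $\mu$ to $\sigma$. A student $u$ *desires* $w$ if she prefers $w$ to $\mu(u)$. Given capacities $c$, the matching $\mu$

- *fits* $c$ if $|\mu(w)|\le c(w)$ for all $w$;
- is *fair* if every school ranks each of its students above everyone who desires it;
- is *stable* if it fits $c$, is fair, and fills every desired school;
- is *perfect* if it matches every student;
- is *efficient* if no $\sigma\ne\mu$ fitting $c$ satisfies $\sigma\succeq\mu$;
- is *popular* if no $\sigma$ fitting $c$ makes more students better off than worse off.

The problems **SP**, **SE** and **SSP** ask for integer capacities $c$ that admit a stable matching which is, respectively, perfect, efficient or popular. Such a $c$ is a *solution*. Its cost is $\|c-q\|_1$ in the **MinSum** version and $\|c-q\|_\infty$ in the **MinMax** version. The decision problems ask for cost at most $k$. We distinguish three regimes:

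$$\text{(I) } c\ge q,\qquad \text{(II) } c\ge 1,\qquad \text{(III) } c\ge 0 .$$

Let $U_0$ be the set of students left unmatched by the student-optimal stable matching for $q$. Let $\Delta$ be the length of their longest list, with $\Delta=0$ if there are none. Put $N=|U|+|W|+|E|$. An instance has *master lists* if, on each side, all lists follow one common order. Approximation lower bounds refer to polynomial time and assume P ≠ NP.

**Theorem 1.** *The following statements hold in all three regimes, unless a regime is specified.*

**(A)** *MinMax-SP is polynomial-time solvable. In regimes I and II, MinMax-SSP is solvable in time $O(|E|\log^2|U|)$.*

**(B)** *MinSum-SP is solvable in time $\Delta^{|U_0|}N^{O(1)}$. For each fixed $p\ge1$ it has a polynomial-time $\lceil |U_0|/p\rceil$-approximation. It is polynomial-time solvable if $\Delta\le1$ or if all school lists have length at most 2.*

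**(C)** *MinSum-SP and MinSum-SSP are NP-complete, W[1]-hard in $k$, and not approximable within any constant, even with master lists.*

- *For SP, NP-hardness holds with $q\equiv1$, $\Delta=2$, student lists of length at most 4 and school lists of length at most 3. W[1]-hardness holds for the parameter $k+|U_0|$.*
- *For SSP, all three statements hold with $U_0=\emptyset$. NP-hardness holds with all lists of length at most 5.*

**(D)** *The following hold even with $U_0=\emptyset$.*

- *MinSum-SE, and MinMax-SE for every fixed $k\ge1$, are NP-complete with lists of bounded length.*
- *MinSum-SE is W[1]-hard in $k$.*
- *Neither problem has an $O(N^{1-\varepsilon})$-approximation for any $\varepsilon>0$, even with student lists of length at most 5.*

In particular, MinSum-SSP and the two SE problems admit no approximation ratio depending only on $|U_0|$ and $\Delta$.

### Previous work

Up to the small strengthenings listed below, Theorem 1 is due to Chen and Csáji [5]. It contains every entry of their Table 1. We use the numbering of their extended arXiv version, which treats popularity and capacity decreases.

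Related work treats SP with seat costs [3], adding seats to match one prescribed pair [12], and markets with one-sided preferences [6]. I know of no other proof of the classification.

### What is new

The main contribution is the proof.

| Part | Proof in [5] | Proof here |
|---|---|---|
| A | A characterization of runs of a two-phase proposal algorithm, then an induction with cases (Theorem 12) | Remove one seat at a time, with one invariant |
| B | A structural lemma with two edge-deletion rules, residual capacities and a blocking-pair analysis (for Theorems 4, 5) | Truncate the lists and count |
| C | Five reductions (Theorems 1–3, 9, 14) | One reduction, with an exact formula for the optimum |
| D | Three reductions using five gadgets (Theorems 7, 8, 13) | One reduction, with one student and two schools per vertex, plus padding |

The strengthenings are as follows. MinMax-SE is hard for every fixed $k\ge1$, where [5] has $k=3$. The time bound in (A) improves on $O(|E||U|\log|U|)$. All the restricted hardness statements hold with decreases as well.

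Several ideas are retained from [5]: lowering capacities from their maximum, guessing the schools of unmatched students, padding with dummy students, and the priority pattern of the first reduction. Set-cover reductions for capacity expansion appear earlier in [9].

There is one exception to the results we recover. Theorem 15 of [5] states that MinMax-SSP stays polynomial when decreases are allowed, and the examples in that section lower capacities to zero. Part (A) proves this statement for positive capacities. With zero capacities it is false unless P = NP:

**Theorem 2.** *In regime III, MinMax-SSP is NP-complete, even for $k=1$.*

### External results

We use only the following four hardness results.

- **(H1)** Vertex Cover is NP-hard on graphs of maximum degree 3 [11].
- **(H2)** Given a graph whose vertices are partitioned into $h$ classes, it is W[1]-hard in $h$ to decide whether some clique meets every class [8].
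- **(H3)** Set Cover is NP-hard to approximate within any constant [7].
- **(H4)** Satisfiability is NP-hard when every clause has three literals and every literal occurs exactly twice [4].

## 2. Two classical lemmas

In *deferred acceptance* [10], unassigned students apply down their lists, and a school that holds too many students rejects its worst one. Let $\mu_c$ be the outcome for capacities $c$.

**Lemma 1.** *The matching $\mu_c$ is stable, and $\mu_c\succeq\sigma$ for every fair $\sigma$ that fits $c$. If $c\le c'$, then*
$$\mu_{c'}\succeq\mu_c\qquad\text{and}\qquad |\mu_{c'}|\le|\mu_c|+\|c'-c\|_1 .$$

*Proof.* The algorithm has the following invariant, which gives stability.

> $(*)$ Once $w$ has rejected $u$, it always holds at least $c(w)$ students better than $u$.

Suppose some student $u$ is rejected by $w=\sigma(u)$, and consider the first such rejection. Each better student held by $w$ weakly prefers $w$ to her outcome in $\sigma$. As $\sigma$ is fair, she is at $w$ in $\sigma$. So $|\sigma(w)|>c(w)$, a contradiction. Thus $\mu_c\succeq\sigma$.

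Since $\mu_c$ is fair and fits $c'$, we get $\mu_{c'}\succeq\mu_c$. In passing from $\mu_c$ to $\mu_{c'}$, a full school $w$ grows by at most $c'(w)-c(w)$. Any other school is undesired, so it receives no new student. ∎

Hence $c$ is a solution exactly when $\mu_c$ has the required property. Also, decreases never help in SP, because a solution $c$ can be replaced by $\max(c,q)$.

Say that $u$ *envies* $x$ if $u$ desires $\mu(x)$. A school is *open* if its capacity is positive, and *closed* otherwise. A student is an *admirer* of her favourite **open** school. The next lemma specializes the characterizations in [1, 13] to stable matchings; see also [5].

**Lemma 2.** *Let $\mu$ be stable.*

1. *It is efficient if and only if the envy relation has no cycle.*
2. *It is popular if and only if every desired school holds only its admirers.*

*Proof.* (1) Trading seats along an envy cycle is a Pareto improvement. Conversely, in a Pareto improvement each student who moves enters a desired, hence full, school. So she envies another student who moves, and a cycle follows.

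(2) Suppose $u$ desires $w$ and some $x\in\mu(w)$ prefers an open school $w'$. Move $u$ to $w$ and $x$ to $w'$. If $w'$ overflows, unmatch one of its original students. Two students gain and at most one loses.

Conversely, suppose desired schools hold only admirers, and pass to any other matching that fits. Every student who gains enters a desired school. These schools were full, so at least as many students leave them. Each who leaves is an admirer, and therefore loses. ∎

Solutions can thus be recognized in polynomial time, and all our decision problems are in NP.

## 3. The algorithms

### Proof of (A)

At $k=|U|$ everyone can have her first choice. So it suffices to decide each budget $k$ and use binary search. For SP, Lemma 1 shows that we need only test whether $\mu_{q+k}$ is perfect.

For SSP, let $\ell=q$ in regime I and $\ell=\max(1,q-k)$ in regime II.

> Start with $c=q+k$. While some desired school $w$ holds a non-admirer in $\mu_c$, lower $c(w)$ by one. Answer "no" as soon as $c\not\ge\ell$.

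If the loop ends normally, then $c$ is a solution by Lemma 2. To justify "no", we show that every solution $c^*$ with $\ell\le c^*\le q+k$ satisfies $c^*\le c$ throughout.

Suppose $c^*\le c$ and $c^*(w)=c(w)$ when $c(w)$ is about to be lowered. Since $\mu_c\succeq\mu_{c^*}$, the school $w$ is also desired in $\mu_{c^*}$. So it holds $c(w)$ admirers there. All schools are open, so these students rank $w$ first. They are therefore at $w$ in $\mu_c$ too. This leaves no seat for a non-admirer, a contradiction.

For the time bound, note that $(*)$ survives lowering a capacity. We may therefore resume deferred acceptance instead of restarting it. Each lowering causes a rejection, so there are $O(|E|)$ steps in total. Each step takes $O(\log|U|)$ time if every school keeps a heap of its students, a count of its non-admirers, and a flag recording whether it has rejected anyone. ∎

### Proof of (B)

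**Lemma 3.** *Let $S\subseteq U_0$. In time $\Delta^{|S|}N^{O(1)}$ one can minimize $\|c-q\|_1$ over all $c\ge q$ such that $\mu_c$ matches all of $S$.*

*Proof.* Try every map $f$ that gives each student of $S$ an acceptable school. Say that $x$ *qualifies* for $w$ if $w$ ranks $x$ at least as high as some $u\in S$ with $f(u)=w$. Let $g(x)$ be $x$'s favourite school among those she qualifies for, or $\bot$ if there is none. Then $g$ is a fair matching that matches $S$, though it may not fit $q$.

Truncate the list of each student $x$ after $g(x)$. Let $\nu_c$ denote the outcome of deferred acceptance in the truncated instance. Let $X$ be the set of students matched by $g$ but not by $\nu_q$. Extend $\nu_q$ to a matching $\sigma$ by giving each $x\in X$ a new seat at $g(x)$.

*These $|X|$ seats suffice.* We have $\sigma\succeq g$ and $\sigma\succeq\nu_q$. If $y$ desires $w$ in $\sigma$, then $w$ is on her truncated list, and she desires it in both $g$ and $\nu_q$. So all students of $\sigma(w)\subseteq g(w)\cup\nu_q(w)$ outrank her. Thus $\sigma$ is fair in the original instance and matches $S$. Now apply Lemma 1.

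*Some $f$ is optimal.* Take an optimal $c$, and let $f$ agree with $\mu_c$ on $S$. Fairness gives $\mu_c\succeq g$, so $\mu_c$ survives the truncation. By Lemma 1, $\nu_c\succeq\mu_c\succeq g$ and $\nu_c\succeq\nu_q$. Hence
$$|\nu_q|+|X|\le|\nu_c|\le|\nu_q|+\|c-q\|_1 . \qquad ∎$$

Adding seats never unmatches a student, so taking $S=U_0$ solves MinSum-SP. This takes polynomial time if $\Delta\le1$.

For the approximation, split $U_0$ into $\lceil|U_0|/p\rceil$ sets of size at most $p$, and apply Lemma 3 to each. Each resulting vector costs at most the optimum. Their coordinatewise maximum is a solution by Lemma 1.

Finally, suppose all school lists have length at most 2. A school acceptable to $u\in U_0$ is full, so it lists only $u$ and one student whom it holds. Giving each $u\in U_0$ a new seat at such a school preserves fairness. By Lemma 1, these $|U_0|$ seats are both sufficient and necessary. ∎

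## 4. The reductions

A student's *private school* has initial capacity 1 and lists only her. A *filler* of a school $w$ is a student whose list is $w$ followed by her private school. In a school's list, $\langle j\rangle$ stands for $j$ new fillers. Unspecified orders follow one fixed order of all agents.

Consider a school with initial capacity $B$ and $2B$ fillers. Call it *intact* if its capacity changes by less than $B$. Two facts hold in every stable matching.

- **(F1)** An intact school is open and is desired by one of its fillers, since its capacity lies strictly between $0$ and $2B$. So it admits nobody ranked below all its fillers.
- **(F2)** An open school is not desired by its top-ranked student, since it cannot be filled with better students. In particular, that student is not in $U_0$.

In both reductions, the solutions we construct use only increases, while the lower bounds allow any $c\ge0$. This handles all three regimes at once.

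### Proof of (C)

We reduce from *Hitting Set of Bundles* [2]. The input consists of nonempty families $\mathcal F_1,\dots,\mathcal F_m$ of sets, called *bundles*, of *items*. One chooses $A_i\in\mathcal F_i$ for each $i$ so as to minimize $|\bigcup_i A_i|$. Let $\tau$ be the minimum.

**Construction.** Each item is a student. For each $i$ add a student $d_i$. For each $A\in\mathcal F_i$ add a *bundle school* $s_{i,A}$ of capacity $B$. The lists are

$$
\begin{aligned}
s_{i,A}&:\ \langle B\rangle\succ\text{the items of }A\succ d_i,\\
\text{item }x&:\ \text{the schools }s_{i,A}\text{ with }x\in A\ \succ\ \text{her private school},\\
d_i&:\ \text{the schools }s_{i,A}\text{ with }A\in\mathcal F_i .
\end{aligned}
$$

For SP, take $B=1$. Then $U_0=\{d_1,\dots,d_m\}$.

For SSP, let $B$ be one more than the largest bundle size. Append to the list of $d_i$ a school $t_i$ of capacity $B$, with list
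$$t_i:\ d_i\succ\langle 2B\rangle .$$
Then $U_0=\emptyset$ by (F2).

Both versions have master lists. The schools are ordered as bundle schools, the $t_i$, private schools. The students are ordered as fillers of bundle schools, items, the $d_i$, fillers of the $t_i$.

**Lemma 4.** *In both versions the MinSum optimum is $m+\tau$. A solution of cost $K$ yields, in polynomial time, a choice of bundles whose union has size at most $K-m$.*

*Proof.* Take an optimal choice $(A_i)$, and call the schools $s_{i,A_i}$ *chosen*. Put $d_i$ at $s_{i,A_i}$, and put each item of $\bigcup A_i$ at her favourite chosen school. Give every non-private school its best $B$ fillers. Send everyone else to her private school. This needs $m+\tau$ new seats.

Nobody desires a chosen school or a private school. Every other school is full of fillers, who are admirers and outrank everyone who desires it. So the matching is stable, perfect and popular.

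Conversely, let $c$ be a solution of cost $K$. Let $P$ be the set of indices $i$ for which $\mu_c$ puts $d_i$ at a bundle school, say $s_{i,A_i}$. Each item of $A_i$ outranks $d_i$ there, so by fairness she too sits at a bundle school. A bundle school that holds a non-filler also holds all its $B$ fillers. The increases at bundle schools therefore total at least
$$|P|+\Big|\bigcup_{i\in P}A_i\Big| .$$

For SP, every $i$ lies in $P$, and we are done.

For SSP, consider $i\notin P$. If $t_i$ is not intact, it costs at least $B$. If it is intact, then it is desired and holds $d_i$, by (F1) and (F2). By Lemma 2, $d_i$ is its admirer. So every $s_{i,A}$ is closed, which again costs at least $B$. These costs are separate for different $i$, and separate from the increases counted above.

Choose any $A_i\in\mathcal F_i$ for each $i\notin P$. Since $B\ge1+|A_i|$, we obtain $K\ge m+|\bigcup_iA_i|$. ∎

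Part (C) follows from three choices of bundles.

- **Vertex Cover (H1).** Each edge $uv$ gives the family $\{\{u\},\{v\}\}$. Then $\tau$ is the vertex cover number. Student lists have length at most 4. For SP we have $q\equiv1$, $\Delta=2$, and school lists of length at most 3. For SSP, school lists have length at most 5.

- **Clique (H2).** Each pair of classes gives the family of edges between them, viewed as two-element sets. We may assume that $h\ge2$ and that these families are nonempty. Any union of chosen edges meets every class, so $\tau\le h$ exactly when the clique exists. Here $|U_0|\le m=\binom h2$ and $k=m+h$.

- **Set Cover (H3).** Suppose there are $m$ elements and the optimum is $\kappa$. Give each set its own bundle of $m$ new items. Let $\mathcal F_i$ consist of the bundles of the sets that contain element $i$. The MinSum optimum is $m(\kappa+1)$. By Lemma 4, a $\rho$-approximation yields a cover with at most $\rho(\kappa+1)\le2\rho\kappa$ sets. ∎

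### Proof of (D)

We reduce from *Independent Transversal*. The input is a graph $G$ on $n$ vertices, partitioned into $h$ classes of size at least 2. The question is whether some independent set meets every class.

This problem is NP-hard for maximum degree 2. In (H4), take the literal occurrences as vertices and the clauses as classes, and join opposite literals. For general graphs it is W[1]-hard in $h$. In (H2), add an isolated vertex to each class and take the complement.

**Construction.** Fix $B\ge2$. Order each class cyclically, and let $v^+$ and $v^-$ be the successor and predecessor of $v$. Each vertex $v$ is a student and has two schools $s_v,t_v$ of capacity $B$. The lists are

$$
\begin{aligned}
v&:\ \text{the schools }s_u\text{ of her neighbours }u\ \succ\ s_v\succ t_{v^+}\succ t_v,\\
s_v&:\ \langle B\rangle\succ v\succ\langle B\rangle\succ\text{the neighbours of }v,\\
t_v&:\ v\succ\langle 2B\rangle\succ v^- .
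\end{aligned}
$$

By (F2), $U_0=\emptyset$. The idea is that each class forms an envy cycle until some member $v$ moves up to $s_v$. If two neighbours both move up, they envy each other.

**Lemma 5.**

1. *If $G$ has an independent transversal, then adding one seat at each of $h$ suitable schools gives an SE solution.*
2. *Let $c$ be an SE solution. If all schools listed by the members of a class are intact, then some member $v$ sits at $s_v$, and $c(s_v)>B$.*
3. *If some SE solution leaves all non-private schools intact, then $G$ has an independent transversal.*

*Proof.* (1) Let $S$ be independent, with one vertex in each class. Give each $v\in S$ a new seat at $s_v$, and put each $v\notin S$ at $t_v$. Fill the remaining seats of all $s_v$ and $t_v$ with their best fillers. Send the other fillers to their private schools.

Each non-private school is full. It holds an initial segment of its list, except that $t_v$ skips $v$ when she has the better school $s_v$. Private schools are undesired. So the matching is stable.

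A filler either has her first choice or is envied by nobody, so she lies on no envy cycle. Among the vertex students, a member of $S$ envies nobody, because $S$ is independent. A vertex $v\notin S$ can envy only $v^+$ and members of $S$. An envy cycle would thus be a whole class disjoint from $S$, and no such class exists. By Lemma 2, the matching is efficient.

(2) By (F1) and (F2), each member $v$ sits at $s_v$ or $t_v$. If all sat at their schools $t_v$, the class would be an envy cycle. So some $v$ sits at $s_v$. By fairness, the $B$ fillers above her sit there too.

(3) By (2), the set $\{v:\mu_c(v)=s_v\}$ meets every class. It is independent, since two adjacent members would envy each other. ∎

Thus a yes-instance has MinMax optimum at most 1 and MinSum optimum at most $h$. In a no-instance, both optima are at least $B$. If $G$ has maximum degree 2, then student lists have length at most 5, school lists have length at most $2B+3$, and $N=O(nB)$. It remains to choose $B$.

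- **MinMax-SE for fixed $k\ge1$.** Take maximum degree 2 and $B=k+1$.

- **W[1]-hardness of MinSum-SE.** Take $k=h$ and $B=h+1$.

- **Inapproximability.** Take maximum degree 2 and $B=n^{\lceil3/\varepsilon\rceil}$, where $0<\varepsilon<1$. On a yes-instance, an $O(N^{1-\varepsilon})$-approximation for either objective returns cost $O(n^2B^{1-\varepsilon})=O(B/n)$. This is below $B$ for large $n$, so it distinguishes yes-instances from no-instances.

- **MinSum-SE with bounded lists.** Take maximum degree 2, $B=4$ and $k=h$. Suppose that in some solution exactly $p$ non-private schools are not intact. These cost at least $4p$, and each is listed by at most three vertex students. So Lemma 5(2) applies to at least $h-3p$ classes. Each of these pays at least 1 at an intact school of its own, and the total cost is at least $h+p$. A solution of cost at most $h$ therefore has $p=0$, and Lemma 5(3) applies.

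This completes the proof of Theorem 1. ∎

## 5. Closing schools: proof of Theorem 2

The proof of (A), like the algorithm in [5], relies on the admirers of each school staying fixed. Closing a school can create new admirers of other schools. We use this to encode Independent Transversal.

Let $G$ have maximum degree 2 and classes $V_1,\dots,V_h$. Orient its paths and cycles so that at most one arc enters each vertex. Create a student $d_i$ for each class and a student for each arc. Create a school $s_v$ of capacity 1 for each vertex, and schools $a,t_1,\dots,t_h$ of capacity 2. The lists are

$$
\begin{aligned}
d_i&:\ \text{the schools }s_v\text{ with }v\in V_i\ \succ\ a\succ t_i,\\
\text{arc }(u,v)&:\ s_u\succ s_v,\\
s_v\ (v\in V_i)&:\ \text{the arc entering }v\text{, if any}\succ d_i\succ\langle4\rangle\succ\text{the arcs leaving }v,\\
a&:\ \langle4\rangle\succ d_1\succ\dots\succ d_h,\\
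t_i&:\ d_i\succ\langle4\rangle .
\end{aligned}
$$

**From a transversal to a solution.** Let $S$ be independent, with one vertex in each class. Give $s_v$ capacity 2 if $v\in S$, and close it otherwise. No capacity changes by more than 1.

Each open $s_v$ takes the top two students on its list; these include the student $d_i$ of its class. The schools $a$ and $t_i$ take their best two fillers. Other fillers go to their private schools, and other arc students stay unmatched.

Every non-private school is full and holds an initial segment of its list, except that $t_i$ skips $d_i$, who does not desire it. Private schools are undesired. So the matching is stable.

Everyone at a non-private school is its admirer. For $d_i$, this holds because only one school $s_v$ of her class is open. For an arc $(u,v)$ placed at $s_v$, it holds because independence forces $s_u$ to be closed. By Lemma 2, the matching is popular.

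**From a solution to a transversal.** Let $c$ be a solution with $\|c-q\|_\infty\le1$. Every non-private school has at most three seats. So it is desired, and it admits nobody ranked below its four fillers. The schools $a$ and $t_i$ are open.

By (F2), $d_i$ is matched. She is not at $a$, which ranks her below its fillers. She is not at $t_i$ by Lemma 2, because she prefers the open school $a$. So she sits at some $s_v$ with $v\in V_i$. Hence $S=\{v:s_v\text{ is open}\}$ meets every class.

Suppose an arc $(u,v)$ has both ends in $S$. Its student is not admitted to $s_u$, so by (F2) she sits at $s_v$. She is then a non-admirer at a desired school, contradicting Lemma 2. Thus $S$ is independent. ∎

## References

1. D. J. Abraham, K. Cechlárová, D. F. Manlove, K. Mehlhorn. Pareto optimality in house allocation problems. ISAAC 2004.
2. E. Angel, E. Bampis, L. Gourvès. On the minimum hitting set of bundles problem. *Theoretical Computer Science* 410 (2009).
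3. H. Balasundaram, G. Limaye, M. Nasre, A. Raja. Generalized capacity planning for the hospital-residents problem. arXiv:2503.23328.
4. P. Berman, M. Karpinski, A. D. Scott. Approximation hardness of short symmetric instances of MAX-3SAT. ECCC TR03-049 (2003).
5. J. Chen, G. Csáji. Optimal capacity modification for many-to-one matching problems. arXiv:2302.01815. Extended abstract in AAMAS 2023.
6. G. Csáji. Popularity and perfectness in one-sided matching markets with capacities. arXiv:2403.00598.
7. I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
8. M. R. Fellows, D. Hermelin, F. Rosamond, S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science* 410 (2009).
9. K. Gajulapalli, J. Liu, T. Mai, V. V. Vazirani. Stability-preserving, time-efficient mechanisms for school choice in two rounds. arXiv:1904.04431.
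10. D. Gale, L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69 (1962).
11. M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science* 1 (1976).
12. S. Gokhale, S. Narang, S. Singla, R. Vaish. Capacity modification in the stable matching problem. arXiv:2402.04645. Preliminary version in AAMAS 2024.
13. D. F. Manlove, C. T. S. Sng. Popular matchings in the capacitated house allocation problem. ESA 2006.
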